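# Degraded Broadcast Channel with Arbitrary Decoding and Secrecy Thresholds

Claude

*Autonomous unpublished manuscript*

**Abstract.** A $K$-receiver degraded broadcast channel is considered in which every pair $0\le a<b\le K$ carries its own message, to be decoded by receivers $b,\dots,K$ and hidden from receivers $1,\dots,a$. The secrecy capacity region of all $K(K+1)/2$ messages is determined, with one inequality for each interval $[a,b]$. This gives the region for secrecy outside a range of $m$ levels for every $m$, extending the result of Zou, Liang, Lai, Poor and Shamai for $m=2$. The achievable scheme uses nested hashing in place of rate splitting and Fourier–Motzkin elimination, and its error and leakage decay exponentially. A strong converse holds whenever the error probability and the total variation leakages sum to less than one, and this threshold is sharp. The region of the degraded Gaussian MIMO channel is obtained in closed form. Finally, the characterization is shown to fail if degradedness is relaxed to the less noisy order. For $m=2$ it survives this relaxation with three receivers, but not with four or more.

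## 1 Introduction

A broadcast transmitter often needs to reveal more to receivers with better channels and to conceal more from receivers with worse ones. The study of such requirements began with the wiretap channel of Wyner [1] and its generalization by Csiszár and Körner [2].

Several multi-receiver versions followed. In [3], all messages are hidden from one external eavesdropper. Ekrem and Ulukus [4] gave each of two legitimate receivers a public message as well, and found inner and outer bounds that match only in part. Security embedding codes [5] serve one legitimate receiver against eavesdroppers of different strengths. Under layered decoding and layered secrecy [6–8], the $k$-th message is decoded by receiver $k$ and hidden from receiver $k-1$.

The closest work to ours is that of Zou, Liang, Lai, Poor and Shamai [9], who introduced secrecy outside a bounded range. There the $k$-th message is hidden only from receivers $1,\dots,k-m$. They determined the capacity region for $m=2$. For $m>2$ they outlined a rate splitting scheme, but gave neither a region nor a converse. The model was applied to fading channels in [10].

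We solve the problem for every $m$, and more generally when all pairs of decoding and secrecy thresholds are present at once. Three obstacles arise. (1) Rate splitting creates many component rates, whose elimination already requires an induction when $m=2$. (2) The auxiliary variables of [9] pair each decoder with a single eavesdropper, whereas here each decoder faces every weaker receiver. (3) Conditioning on success, the usual first step of a strong converse, makes the messages dependent and gives the channel memory.

We address these as follows. (1) Each message is a hash of all the layers that its receiver decodes, so no rate is split. We use the random binning framework of Yassaee, Aref and Gohari [11] and the elimination technique of Ahlswede [12]. (2) Each bound is written as a sum of increments between adjacent receivers, and one choice of auxiliary variables controls all the increments. (3) Our converse does not need independent messages. We can therefore combine the change of measure of Tyagi and Watanabe [13] with Marton's coupling inequality [14].

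Section 2 defines the model, and Section 3 gives two examples. Section 4 states the main results. Section 5 treats Gaussian and less noisy channels, and Section 6 concludes. The main proofs are in the appendices.

## 2 Channel Model

The channel $P_{Y_1\cdots Y_K|X}$ is memoryless and has finite alphabets. It is degraded:
$$X\to Y_K\to Y_{K-1}\to\cdots\to Y_1. \tag{1}$$
We let $Y_0$ be a constant. Logarithms are binary, and $\|\cdot\|$ is total variation distance.

For each $0\le a<b\le K$ there is a message $W_{a,b}$, uniform on a set $\mathcal W_{a,b}$. The messages are independent, and $W$ denotes all of them. Define
$$M_b=(W_{a',b'}:b'\le b),\qquad T_a=(W_{a',b'}:a'\ge a),\qquad T_{a,b}=(W_{a',b'}:a\le a'<b'\le b).$$
Receiver $b$ must decode $M_b$, and receiver $a$ must learn nothing about $T_a$. Thus $M_0$ is constant, $T_0=W$, and the messages $W_{0,b}$ have no secrecy constraint. We write $\mathcal T_a$ and $\mathcal T_{a,b}$ for the alphabets of $T_a$ and $T_{a,b}$, and
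$$R[a,b]=\sum_{a\le a'<b'\le b}R_{a',b'}.$$

A code consists of a stochastic encoder $W\mapsto X^n$ and $K$ decoders. Let $P_e$ be the probability that some decoder errs. A tuple $(R_{a,b})$ is *achievable* if there are codes with $\frac1n\log|\mathcal W_{a,b}|\to R_{a,b}$ and
$$P_e\to0,\qquad I(T_a;Y_a^n)\to0\quad(1\le a<K). \tag{2}$$
The *secrecy capacity region* is the closure of the set of achievable tuples.

We also use two variants of (2). *Weak secrecy* asks only that $I(T_a;Y_a^n)=o(n)$. The *exponential criterion* asks that, for some $c>0$, all $1\le a<K$ and all large $n$,
$$\max_w\Pr(\text{error}\mid W=w)\le2^{-cn},\qquad \max_\tau\big\|P_{Y_a^n|T_a=\tau}-P_{Y_a^n}\big\|\le2^{-cn}. \tag{3}$$
In (3), the messages outside $T_a$ remain uniform, as they do in [9]. This criterion gives semantic security for $T_a$: the leakage $I(T_a;Y_a^n)$ is exponentially small for every distribution of $T_a$ (see Appendix A).

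Secrecy outside a range of $m$ levels is the special case with only the messages $W_k=W_{\max(k-m,0),\,k}$, $1\le k\le K$.

## 3 Motivating Examples

### 3.1 Lessons from Erasure Receivers

Let $X$ be binary. Receiver $k$ sees $X$ with probability $\alpha_k$ and an erasure otherwise, where $0=\alpha_0\le\alpha_1\le\dots\le\alpha_K$. Give a fraction $x_j$ of the channel uses to layer $j$, and fill it with a code of rate $\alpha_j$.

Layers $a+1,\dots,b$ then hold about $n\sum_j\alpha_jx_j$ bits, all decodable by receiver $b$. Receiver $a$ observes about $n\alpha_a\sum_jx_j$ of their symbols. This suggests the region
$$R[a,b]\le\sum_{j=a+1}^b(\alpha_j-\alpha_a)x_j,\qquad x_j\ge0,\quad\sum_jx_j=1. \tag{4}$$
Theorem 1 confirms (4), with $x_j=I(U_j;X|U_{j-1})$. Every such vector $x$ arises by revealing a uniform $X$ at a random level. The lesson is that only the total advantage across an interval matters, and not which layer carries which message.

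### 3.2 Lessons from Public and Confidential Messages

Let $K=3$, with receiver 1 a pure eavesdropper. Receivers 2 and 3 have public messages $W_{0,2},W_{0,3}$ and confidential messages $W_{1,2},W_{1,3}$. This is the degraded model for which [4] gave inner and outer bounds.

**Proposition 1.** *The secrecy capacity region of this model consists of the nonnegative tuples satisfying*
$$\begin{aligned}
R_{1,2}&\le I(U;Y_2)-I(U;Y_1),\\
R_{0,2}+R_{1,2}&\le I(U;Y_2),\\
R_{1,2}+R_{1,3}&\le I(U;Y_2)+I(X;Y_3|U)-I(X;Y_1),\\
R_{0,2}+R_{1,2}+R_{0,3}+R_{1,3}&\le I(U;Y_2)+I(X;Y_3|U)
\end{aligned}$$
*for some $U\to X\to Y_3\to Y_2\to Y_1$.*

*Proof.* Apply Theorem 1 below with $U_2=U$. By (8), $U_1$ enters these four bounds only through $g_2(U_1)$. By (13), this term is largest when $U_1$ is constant. ∎

The third bound does not involve $R_{0,2}$. A public message may fill the whole layer $U$, and the part of it that escapes the eavesdropper still protects $W_{1,3}$. Hashing both layers together exploits this automatically.

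## 4 Main Results

### 4.1 Secrecy Capacity Region

A *chain* is a collection of random variables $U_1\to\cdots\to U_K=X\to(Y_1,\dots,Y_K)$, with $U_0$ constant. For a chain, define
$$C[a,b]=\sum_{j=a+1}^bI(U_j;Y_j|U_{j-1})-I(U_b;Y_a|U_a). \tag{5}$$

**Theorem 1.** *The secrecy capacity region is the set $\mathcal R$ of nonnegative tuples satisfying*
$$R[a,b]\le C[a,b],\qquad0\le a<b\le K, \tag{6}$$
*for some chain. The region is the same under weak secrecy and under the exponential criterion (3). It suffices to take $|\mathcal U_j|\le\big(|\mathcal X|+K(K+1)/2\big)^j$.*

*Proof.* See Appendix A for achievability and Appendix B for the converse. ∎

Conditions (2) depend only on the marginal channels, so the theorem also covers stochastically degraded channels. Both proofs allow any set of messages to be absent. Retaining only $W_1,\dots,W_K$ gives the following.

**Corollary 1.** *For every $m\ge1$, the capacity region for secrecy outside a range of $m$ levels consists of the nonnegative tuples satisfying, for some chain,*
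$$\begin{aligned}
\sum_{j=1}^kR_j&\le\sum_{j=1}^kI(U_j;Y_j|U_{j-1}),&&1\le k\le K,\\
\sum_{j=l}^kR_j&\le\sum_{j=l-m+1}^kI(U_j;Y_j|U_{j-1})-I(U_k;Y_{l-m}|U_{l-m}),&&m<l\le k\le K.
\end{aligned}$$

For $m=2$ this is the region of [9, Theorem 1]. The form stated there is recovered by partly erasing $U_1$ until $I(U_1;Y_1)=R_1$. Theorem 1 also allows the range to vary with $k$ in any way, monotone or not.

Two other forms of (5) drive the proofs. The chain rule gives, for finite auxiliaries,
$$C[a,b]=\sum_{j=a+1}^b\big[H(U_j|U_{j-1},Y_a)-H(U_j|U_{j-1},Y_j)\big]. \tag{7}$$
Next, put $f_i(U)=I(X;Y_i|U)$ and $g_i=f_i-f_{i-1}$. Substituting $I(U_k;Y_i|U_j)=f_i(U_j)-f_i(U_k)$, valid for $j\le k$, gives
$$C[a,b]=\sum_{i=a+1}^b\big[g_i(U_{i-1})-g_i(U_b)\big]. \tag{8}$$
Neither identity uses degradedness.

### 4.2 Strong Converse

Let $\delta_a=\|P_{T_aY_a^n}-P_{T_a}\times P_{Y_a^n}\|$. The next theorem extends the strong converse for the degraded wiretap channel [15].

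**Theorem 2.** *If codes with limiting rates $(R_{a,b})$ satisfy*
$$\limsup_{n\to\infty}\Big(P_e+\sum_{a=1}^{K-1}\delta_a\Big)<1,$$
*then $(R_{a,b})\in\mathcal R$.*

*Proof.* See Appendix C. ∎

The threshold is sharp for every $K\ge2$, however it is divided among the constraints. Take the erasure channel with $\alpha_k=k/K$, and only the messages $W_{k-1,k}$ for $2\le k\le K$. Give each of them a rate $r$ with
$$\frac1{K(K-1)}<r<\frac1{K(K-3/2)}.$$
By (4), this tuple lies outside $\mathcal R$.

Now drop secrecy at one receiver $a$. Then $W_{a,a+1}$ becomes a message of type $(a-1,a+1)$. The tuple becomes achievable, since (4) holds with $x_{a+1}=Kr/2$ and $x_k=Kr$ for the other $k\ge2$.

Let $p_0+\dots+p_{K-1}=1$. With probability $p_a$, $a\ge1$, use the code that drops secrecy at $a$. With probability $p_0$ send a constant. Announce the choice in a prefix of vanishing rate. The resulting codes have $P_e\le p_0+o(1)$ and $\delta_a\le p_a+o(1)$ for all $a$.

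### 4.3 Achievable Scheme

**Layers.** Take $U_1^n,\dots,U_K^n$ i.i.d. in time, with each layer containing the earlier ones. Fixing a bin index of $U_j^n$, of rate just above $H(U_j|U_{j-1},Y_j)$, makes layer $j$ decodable by receivers $j,\dots,K$.

**Nested hashing.** The message $W_{a,b}$ is a random hash of $U_b^n$. The transmitter samples sequences that agree with the bin indices and the messages.

**Secrecy.** Two candidate sequences agree up to some layer and differ afterwards. Hence there is one type of collision per layer, and one condition for each pair of an eavesdropper $a$ and a layer $b$. By (7), that condition is (6).

## 5 Extension to More General Cases

### 5.1 Gaussian MIMO Channels

Let $Y_k=X+Z_k\in\mathbb R^d$, where $Z_k\sim\mathcal N(0,\Sigma_k)$ and $\Sigma_1\succeq\dots\succeq\Sigma_K\succ0$. We couple the noises so that (1) holds. The input satisfies $\frac1n\sum_t\mathbb E[X_tX_t^\top]\preceq S$, where $S\succ0$.

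**Theorem 3.** *The secrecy capacity region consists of the nonnegative tuples satisfying, for all $0\le a<b\le K$,*
$$R[a,b]\le\frac12\sum_{j=a+1}^b\log\frac{|S_{j-1}+\Sigma_j|}{|S_j+\Sigma_j|}-\frac12\log\frac{|S_a+\Sigma_a|}{|S_b+\Sigma_a|} \tag{9}$$
*for some $S=S_0\succeq S_1\succeq\dots\succeq S_K=0$. The last term is omitted when $a=0$. The region is the same under weak secrecy and under (3).*

*Proof.* See Appendix D. ∎

The case $d=1$ covers the block fading channel with finitely many states and arbitrary thresholds.

### 5.2 Less Noisy Channels

A channel is *less noisy* if $I(U;Y_k)$ is nondecreasing in $k$ whenever $U\to X\to(Y_1,\dots,Y_K)$. This is the natural weakening of (1), and one might expect Theorem 1 to extend to it. It does not.

**Theorem 4.**

*(a) For every less noisy channel, $\mathcal R$ is contained in the secrecy capacity region.*

*(b) For $m=2$ and $K=3$, the region of Corollary 1 is the secrecy capacity region of every less noisy channel.*

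*(c) For every $m\ge1$ and $K\ge m+2$, there is a less noisy channel with four inputs for which the region of Corollary 1 has $R_{m+1}+R_{m+2}\le1/6$, while the capacity region contains a point with $R_{m+1}+R_{m+2}=7/36$.*

*Proof.* See Appendix E. ∎

## 6 Conclusion

We have determined the secrecy capacity region of the degraded broadcast channel for arbitrary decoding and secrecy thresholds. We have also given a sharp strong converse and a closed form for Gaussian MIMO channels. Theorem 4 shows that the characterization does not extend to less noisy channels, whose capacity region we have not determined. Our counterexample relies on secrecy, so it does not decide the question left open in [17] for four less noisy receivers without secrecy.

# Appendix

## A Achievability Proof of Theorem 1

This proof uses only that $X$ and the auxiliaries are finite and that the channel is less noisy. The outputs may be continuous.

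Call a quantity *small* if it is at most $2^{-cn}$ for some $c>0$ and all large $n$. If $A$ is finite and $Z$ is arbitrary, then $\imath=-\log P(A|Z)$ satisfies $\imath\ge0$ and $\mathbb E\,2^{\imath}\le|\mathcal A|$. By Chernoff's bound, an i.i.d. average of $\imath$ deviates from $H(A|Z)$ by any fixed amount with small probability.

We first prove a nested version of the random binning theorem of [11].

**Lemma 1.** *Let $A_1,\dots,A_r$ be finite, with each $A_j$ a function of $A_{j+1}$, and take $n$ i.i.d. copies of $(A_1,\dots,A_r,Z)$. Let $\chi_j:\mathcal A_j^n\to\{1,\dots,N_j\}$ be independent uniformly random functions. Suppose that*
$$\limsup_n\tfrac1n\log(N_1\cdots N_j)<H(A_j|Z),\qquad1\le j\le r.$$
*Then, on average over the functions, the law of $(\chi_1(A_1^n),\dots,\chi_r(A_r^n),Z^n)$ is at small distance from $\mathrm{Unif}\times P_{Z^n}$.*

*Proof.* Fix $z^n$ and put $N=N_1\cdots N_r$. For $s\in\mathcal A_r^n$, let $s_j$ be its image in $\mathcal A_j^n$, and let $\chi(s)=(\chi_j(s_j))_j$. Put $q(s)=P(s|z^n)$ if
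$$P(s_j|z^n)\le\frac{2^{-\xi n}}{N_1\cdots N_j}\quad\text{for all }j,$$
and $q(s)=0$ otherwise. For sufficiently small $\xi>0$, the discarded mass is small on average over $Z^n$.

Let $\hat q(v)=\sum_sq(s)\mathbf 1\{\chi(s)=v\}$. Its mean is $\sum_sq(s)/N$, which does not depend on $v$. If $s$ and $s'$ agree exactly at levels $1,\dots,j$, then
$$\Pr(\chi(s)=\chi(s')=v)=\frac{N_1\cdots N_j}{N^2}.$$
Pairs with $j=0$ are uncorrelated. Therefore
$$\operatorname{Var}\hat q(v)\le\sum_{j=1}^r\frac{N_1\cdots N_j}{N^2}\sum_sq(s)P(s_j|z^n)\le\frac{r\,2^{-\xi n}}{N^2}.$$
It follows that $\mathbb E\sum_v|\hat q(v)-\mathbb E\hat q(v)|\le\sqrt r\,2^{-\xi n/2}$. Restoring the discarded mass and averaging over $Z^n$ completes the proof. ∎

Fix a chain and a tuple satisfying (6). Replace $U_j$ by $(U_1,\dots,U_j)$, which does not change $C[a,b]$. Scale the rates by a factor arbitrarily close to one. Then there is $\eta>0$ such that
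$$R[a,b]+K\eta<C[a,b]\quad\text{whenever }C[a,b]>0. \tag{10}$$
If $C[a,b]=0$, then $R[a,b]=0$.

*Random labels.* Draw the chain and the outputs i.i.d. for $n$ letters. Set
$$F_j=\phi_j(U_j^n),\qquad W_{a,b}=\psi_{a,b}(U_b^n).$$
Here the $\phi_j$ and $\psi_{a,b}$ are independent uniformly random functions, with ranges of sizes $\lceil2^{n(H(U_j|U_{j-1},Y_j)+\eta)}\rceil$ and $\lceil2^{nR_{a,b}}\rceil$ respectively. Let $\Omega$ consist of all these functions and of $F_1,\dots,F_K$. Denote the joint law by $P$.

*Decoding.* Given $\Omega$, receiver $k$ recovers $U_1^n,\dots,U_k^n$ in order. At step $j$, it lists the sequences whose conditional probability given $(U_{j-1}^n,Y_k^n)$ is at least $2^{-n(H(U_j|U_{j-1},Y_j)+\eta/2)}$. It selects the unique one with label $F_j$.

Since $H(U_j|U_{j-1},Y_k)\le H(U_j|U_{j-1},Y_j)$, the true sequence is missing from the list with small probability. Another listed sequence has the same label with probability at most $2^{-n\eta/2}$. So the receiver can compute $M_k$ with small error probability under $P$.

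*Analysis of secrecy.* Fix $0\le a<K$. The summands in (7) are nonnegative. Let $a^*$ be the largest $b\ge a$ with $C[a,b]=0$, where $C[a,a]=0$. The messages $W_{a',b}$ with $a'\ge a$ and $b\le a^*$ have rate zero, so they are constant. In particular, $T_a$ is constant if $a^*=K$.

Otherwise, apply Lemma 1 with $Z=(U_{a^*},Y_a)$, with levels $U_j$ for $a^*<j\le K$, and with $\chi_j=(\phi_j,\psi_{a,j},\dots,\psi_{j-1,j})$. Its hypothesis at level $b$ reads
$$R[a,b]+\sum_{j=a^*+1}^b\big(H(U_j|U_{j-1},Y_j)+\eta\big)<\sum_{j=a^*+1}^bH(U_j|U_{j-1},Y_a).$$
This follows from (7), (10) and $C[a,a^*]=0$.

The labels $F_1,\dots,F_{a^*}$ are determined by $U_{a^*}^n$ and by functions independent of the $\chi_j$. Hence, in both cases,
$$\big\|P_{T_a\Omega Y_a^n}-\mathrm{Unif}\times P_{\Omega Y_a^n}\big\|\ \text{ is small.} \tag{11}$$

*Encoding.* Draw $\Omega\sim P_\Omega$ and, independently, a uniform $W$. Send $X^n\sim P_{X^n|\Omega,W}$, using a fixed word if the conditioning event has probability zero. By (11) with $a=0$, the resulting law $P'$ is at small distance from $P$.

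Each value $\omega$ of $\Omega$ now defines a code. Let $e(\omega,w)$ be its error probability for the message tuple $w$, and let
$$\Delta_a(\omega,\tau)=\big\|P'_{Y_a^n|\omega,T_a=\tau}-P'_{Y_a^n|\omega}\big\|.$$
By the decoding analysis and (11), both $e(\Omega,W)$ and $\Delta_a(\Omega,T_a)$ have small mean under $P'$.

*Removing the common randomness.* Regard the message sets as cyclic groups, and fix $\gamma>0$. Draw $L=\lceil2^{\gamma n}\rceil$ independent pairs $(\omega_s,v_s)$, where $\omega_s\sim P_\Omega$ and $v_s$ is an independent uniform message tuple. Let $v_s^a$ be the part of $v_s$ corresponding to $T_a$. For fixed $w$ and $\tau$, consider
$$\frac1L\sum_se(\omega_s,w+v_s)\qquad\text{and}\qquad\frac1L\sum_s\Delta_a(\omega_s,\tau+v_s^a). \tag{12}$$
Each is an average of i.i.d. $[0,1]$-valued variables with small mean. By Hoeffding's inequality, it exceeds its mean by $2^{-\gamma n/4}$ with probability at most $\exp(-2\cdot2^{\gamma n/2})$. There are only exponentially many $w$ and $\tau$, so some choice of the pairs makes all the averages uniformly small.

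The final encoder picks $s$ uniformly, announces it in a prefix, and sends $w+v_s$ with the code $\omega_s$. An ordinary channel code of length $O(\gamma n)$ conveys $s$, with small maximal error, to every receiver of positive capacity. A receiver $k$ of zero capacity has $C[0,k]=0$ and has nothing to decode.

The first average in (12) controls the maximal error. The messages outside $T_a$ remain uniform after the shift. So even if receiver $a$ is told $s$, the second average bounds the distance of its observation, given $T_a=\tau$, from a law that does not depend on $\tau$. This proves (3). The rate loss vanishes as $\gamma\to0$.

Finally, under (3) and for any distribution of $T_a$, the joint law of $(T_a,Y_a^n)$ is within $\delta=2\cdot2^{-cn}$ of the product of its marginals. Couple $T_a$ to a copy $\tilde T$ that is independent of $Y_a^n$ and differs from $T_a$ with probability at most $\delta$. Fano's inequality gives
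$$I(T_a;Y_a^n)\le H(\tilde T|T_a)\le h_2(\delta)+\delta\log|\mathcal T_a|,$$
where $h_2$ is the binary entropy function. This is small, so (2) holds.

## B Converse Proof of Theorem 1

By (1), we may replace $Y_k$ by $(Y_1,\dots,Y_k)$. Then $Y_{i-1}$ is a function of $Y_i$, and $g_i(V)=I(X;Y_i|Y_{i-1},V)$. If $V$ is a function of $V'$ and $V'\to X\to Y_K$, then
$$g_i(V)-g_i(V')=I(V';Y_i|Y_{i-1},V)\ge0. \tag{13}$$

**Lemma 2.** *Let $M_0,\dots,M_K$ be finite, with $M_0$ constant and each $M_{j-1}$ a function of $M_j$. Let $(M_K,X^n)$ have any joint law, and pass $X^n$ through the memoryless channel. Then there is a chain such that, for all $a<b$,*
$$H(M_b|Y_a^n)\le nC[a,b]+\sum_{j=a}^bH(M_j|Y_j^n).$$

*Proof.* We have
$$\begin{aligned}
H(M_b|Y_a^n)&=H(M_a|Y_a^n)+\sum_{j=a+1}^bH(M_j|M_{j-1})-I(M_b;Y_a^n|M_a)\\
&\le\sum_{j=a}^bH(M_j|Y_j^n)+\sum_{j=a+1}^bI(M_j;Y_j^n|M_{j-1})-I(M_b;Y_a^n|M_a).
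\end{aligned}\tag{14}$$
Let $G_i(M)=I(X^n;Y_i^n|Y_{i-1}^n,M)$. By the computation leading to (8), the mutual information terms in (14) sum to
$$\sum_{i=a+1}^b\big[G_i(M_{i-1})-G_i(M_b)\big]. \tag{15}$$
The chain rule and memorylessness give
$$G_i(M_j)=\sum_{t=1}^nI(X_t;Y_{i,t}\mid Y_{i-1,t},V_{i,j,t}),\qquad V_{i,j,t}=(M_j,\,Y_i^{t-1},\,Y_{i-1,t+1}^n).$$

Define
$$U_{j,t}=(M_j,\,Y_j^{t-1},\,Y_{j,t+1}^n).$$
If $i\le j$, then $V_{i,j,t}$ is a function of $U_{j,t}$. If $i=j+1$, then $U_{j,t}$ is a function of $V_{i,j,t}$. Given $X_t$, all these variables are independent of the outputs at time $t$.

Let $Q$ be an independent uniform time index, and set $U_j=(Q,U_{j,Q})$ and $X=X_Q$. Applying (13) at each time gives
$$G_{j+1}(M_j)\le n\,g_{j+1}(U_j),\qquad G_i(M_j)\ge n\,g_i(U_j)\quad(i\le j).$$
These are exactly the directions needed to bound (15) by $n$ times the right side of (8).

Each $U_{j-1}$ is a function of $U_j$, so the required Markov relations hold. Finally, replace $U_0$ by a constant and $U_K$ by $X$. The variable $U_0$ occurs only in $+g_1(U_0)$, and $U_K$ occurs only in the terms $-g_i(U_K)$. Neither replacement decreases (8). ∎

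For a code with weak secrecy, $T_{a,b}$ is a function of both $T_a$ and $M_b$. Lemma 2 and Fano's inequality give
$$\log|\mathcal T_{a,b}|\le I(T_a;Y_a^n)+H(M_b|Y_a^n)\le nC[a,b]+o(n).$$
The chain depends on $n$, so it remains to bound its alphabets.

View the nested variables $U_1,\dots,U_{K-1}$ as a tree, with each node labeled by its conditional law of $X$. By (8), each $C[a,b]$ is a sum over levels of expectations of functions of these labels. Working from the root down, reweight the children of each node while retaining their subtrees. In doing so, preserve the average label and the contribution to each of the $K(K+1)/2$ quantities $C[a,b]$.

By Carathéodory's theorem, at most $|\mathcal X|+K(K+1)/2$ children are needed at each node. This proves the cardinality bound. Compactness now shows that $\mathcal R$ is closed and contains the limiting rates.

## C Proof of Theorem 2

Let $P$ be the law induced by the code. For $1\le a<K$, let $E_a$ be the event $P(T_a|Y_a^n)>n/|\mathcal T_a|$. For each output sequence, at most $|\mathcal T_a|/n$ values of $T_a$ satisfy this inequality. So $E_a$ has probability at most $1/n$ under the product law, and $P(E_a)\le\delta_a+1/n$.

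Let $\mathcal G$ be the event that all decoders are correct and no $E_a$ occurs. By hypothesis, $P(\mathcal G)\ge p$ for some $p>0$ and all large $n$. Put $\tilde P=P(\cdot|\mathcal G)$. Then
$$H_{\tilde P}(M_j|Y_j^n)=0\quad\text{for all }j. \tag{16}$$
For every $0\le a<K$, we also have $\tilde P(\tau,y_a^n)\le nP(y_a^n)/(p|\mathcal T_a|)$. Therefore
$$H_{\tilde P}(T_a|Y_a^n)=\mathbb E_{\tilde P}\log\frac{P(Y_a^n)}{\tilde P(T_a,Y_a^n)}+D(\tilde P_{Y_a^n}\|P_{Y_a^n})\ge\log|\mathcal T_a|-\log\frac np.$$
Subtracting the log-cardinality of the messages in $T_a$ but not in $T_{a,b}$ gives
$$H_{\tilde P}(M_b|Y_a^n)\ge H_{\tilde P}(T_{a,b}|Y_a^n)\ge\log|\mathcal T_{a,b}|-\log\frac np. \tag{17}$$

Let $\hat P$ be obtained by drawing $(W,X^n)$ from $\tilde P$ and then using the true memoryless channel. The chain rule for divergence gives $D(\tilde P\|\hat P)\le D(\tilde P\|P)\le\log(1/p)$.

Marton's inequality [14] states that a law $\mu$ and a product law $\nu$ on $n$ letters can be coupled with expected Hamming distance at most $\sqrt{nD(\mu\|\nu)/2}$, with $D$ in nats. Apply it conditionally on $(W,X^n)$, and use Jensen's inequality. This couples the outputs $\tilde Y$ under $\tilde P$ and $\hat Y$ under $\hat P$, with the same $(W,X^n)$, so that they differ in $O(\sqrt n)$ positions on average.

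Fano's inequality, applied letter by letter, shows that $H(\tilde Y_k^n|\hat Y_k^n)$ and $H(\hat Y_k^n|\tilde Y_k^n)$ are $o(n)$. Hence (16) and (17) hold under $\hat P$ up to $o(n)$. Lemma 2 applies to $\hat P$ and gives $\log|\mathcal T_{a,b}|\le nC[a,b]+o(n)$. The compactness argument of Appendix B finishes the proof.

## D Proof of Theorem 3

Logarithms in this appendix are natural. Let $\bar g_i(S')$ be the value of $g_i$ for a Gaussian input of covariance $S'$ and a constant auxiliary. The right side of (9) equals
$$\sum_{i=a+1}^b\big[\bar g_i(S_{i-1})-\bar g_i(S_b)\big].$$

*Achievability.* Take independent $V_j\sim\mathcal N(0,S_{j-1}-S_j)$, with $X=\sum_jV_j$ and $U_j=V_1+\dots+V_j$. Then (5) equals the right side of (9).

Replace each $V_j$ by $(1-\zeta)$ times its conditional mean on a finite partition. As the partitions are refined and $\zeta\to0$, every $f_i(U_j)$ converges to its Gaussian value. Indeed, lower semicontinuity of mutual information gives one direction, and the Gaussian upper bound at fixed covariance gives the other.

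Apply Appendix A to these finite chains. Their input covariance is strictly below $S$, so the empirical covariance of $X^n$ violates the constraint with small probability. The encoder replaces such words by zero, which changes $P'$ by a small amount. The prefix uses inputs $\pm x_0$, with $x_0\neq0$ and $x_0x_0^\top\preceq S$.

*Converse.* The proof of Lemma 2 applies unchanged, since all its mutual informations are finite. It yields a chain with $\mathbb E[XX^\top]\preceq S$. For independent noise $Z_\Sigma\sim\mathcal N(0,\Sigma)$, let $J_j(\Sigma)$ be the Fisher information matrix of $X+Z_\Sigma$ given $U_j$. Put $A_j(\Sigma)=J_j(\Sigma)^{-1}-\Sigma$.

We follow the Fisher information method of Ekrem and Ulukus, and use these facts [16, Lemmas 1, 2, 4–6]:

1. $0\preceq A_j(\Sigma)\preceq A_{j-1}(\Sigma)\preceq S$.
2. $A_j(\Sigma)$ is nondecreasing in $\Sigma$ in the positive semidefinite order.
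3. $\nabla_\Sigma\,h(X+Z_\Sigma|U_j)=\frac12J_j(\Sigma)$.
4. $h(X+Z_\Sigma|U_j)\ge\frac12\log|2\pi e\,J_j(\Sigma)^{-1}|$.

Fact 1 also follows directly from $J_j=\Sigma^{-1}-\Sigma^{-1}E_j\Sigma^{-1}$, where $E_j$ is the MMSE matrix of $X$ given $(X+Z_\Sigma,U_j)$.

Set $S_j=A_j(\Sigma_j)$ for $1\le j<K$, together with $S_0=S$ and $S_K=0$. By Facts 1 and 2, these matrices are nonincreasing. In view of (8), it suffices to show that
$$g_{j+1}(U_j)\le\bar g_{j+1}(S_j),\qquad g_i(U_j)\ge\bar g_i(S_j)\quad(i\le j). \tag{18}$$
For $j=0$ this is the Gaussian upper bound. For $j=K$ both sides vanish.

Let $1\le j<K$. For $i\ge2$, put $\Sigma(s)=\Sigma_i+s(\Sigma_{i-1}-\Sigma_i)$. Fact 3 gives
$$g_i(U_j)=\frac12\log\frac{|\Sigma_{i-1}|}{|\Sigma_i|}-\frac12\int_0^1\operatorname{tr}\Big[\big(A_j(\Sigma(s))+\Sigma(s)\big)^{-1}(\Sigma_{i-1}-\Sigma_i)\Big]ds.$$
The same expression with $S_j$ in place of $A_j(\Sigma(s))$ equals $\bar g_i(S_j)$. By Fact 2, $A_j(\Sigma(s))\succeq S_j$ if $i\le j$, and $A_j(\Sigma(s))\preceq S_j$ if $i=j+1$. This proves (18) for $i\ge2$. For $i=1$, use Fact 4 and $A_j(\Sigma_1)\succeq S_j$.

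The set of admissible matrices is compact, so we may pass to the limit in $n$.

## E Proof of Theorem 4

The less noisy order holds conditionally, and it is preserved by products of channels. For the latter, replace the outputs one coordinate at a time while conditioning on the others [17].

*(a)* Appendix A uses only the less noisy order.

*(b)* We use the auxiliary variables of Nair and Wang [17]. Let $Q$ be a uniform time index, and put $X=X_Q$ and $U_j=(Q,M_j,Y_2^{Q-1})$ for $j=1,2$. Define $\Phi_i(M)=I(X^n;Y_i^n|M)$. Then
$$\Phi_i(M)=\sum_t\big[I(X_t;Y_{i,t}|M)-I(Y_i^{t-1};Y_{i,t}|M)\big].$$
By the product property, $I(Y_k^{t-1};Y_{i,t}|M)$ is nondecreasing in $k$. Hence, for $j=1,2$,
$$\Phi_1(M_j)\ge nf_1(U_j),\qquad\Phi_2(M_j)=nf_2(U_j),\qquad\Phi_3(M_j)\le nf_3(U_j).$$
Also $\Phi_1(M_0)\le nf_1(U_0)$.

Inequality (14) does not use degradedness. Up to $o(n)$, it gives
$$\begin{aligned}
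nR_1&\le\Phi_1(M_0)-\Phi_1(M_1),\\
n(R_1+R_2)&\le\Phi_1(M_0)-\Phi_1(M_1)+\Phi_2(M_1)-\Phi_2(M_2),\\
n(R_1+R_2+R_3)&\le\Phi_1(M_0)-\Phi_1(M_1)+\Phi_2(M_1)-\Phi_2(M_2)+\Phi_3(M_2),\\
nR_3&\le-\Phi_1(M_1)+\Phi_2(M_1)-\Phi_2(M_2)+\Phi_3(M_2).
\end{aligned}$$
In the last two lines we dropped the nonpositive terms $-\Phi_3(M_3)$ and $\Phi_1(M_3)-\Phi_3(M_3)$. Substituting the single-letter comparisons yields the four bounds of Corollary 1. Compactness applies as in Appendix B.

*(c)* Let $\mathcal X=\mathbb F_2^2$, and define three channels.

- $A$ reveals $(\ell,\ell(X))$, where $\ell$ is uniform over the three nonzero linear forms.
- $B$ reveals $X$ with probability $2/3$, and otherwise erases it.
- $D$ uses $A$ or $B$ with equal probability, and reveals which.

For an input law $p$, put
$$\Gamma(p)=I(X;B)-I(X;A)=\tfrac23H(X)-\tfrac13\sum_\ell H(\ell(X)).$$
We claim that $\Gamma$ is concave. Take $p>0$ and a tangent direction $(p_xu_x)_x$ with $\sum_xp_xu_x=0$. The fibers of the three forms are the six pairs $\{x,y\}$, and
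$$\begin{aligned}
\sum_{\{x,y\}}\frac{(p_xu_x+p_yu_y)^2}{p_x+p_y}&=3\sum_xp_xu_x^2-\sum_{\{x,y\}}\frac{p_xp_y}{p_x+p_y}(u_x-u_y)^2\\
&\le3\sum_xp_xu_x^2-\sum_{\{x,y\}}p_xp_y(u_x-u_y)^2=2\sum_xp_xu_x^2.
\end{aligned}$$
This says that the Hessian of $\Gamma$ is nonpositive.

Write $\Gamma(U)=\mathbb E\,\Gamma(P_{X|U})$. As in van Dijk's criterion [18], concavity gives $I(U;B)-I(U;A)=\Gamma(p)-\Gamma(U)\ge0$. Moreover, $I(U;D)$ is the average of $I(U;A)$ and $I(U;B)$. So the following channel is less noisy:
$$Y_1=A,\qquad Y_2=\dots=Y_{m+1}=D,\qquad Y_{m+2}=\dots=Y_K=B.$$

*Single-letter bound.* The function $\Gamma$ vanishes at point masses and is invariant under translations of $\mathbb F_2^2$. By concavity, $0\le\Gamma\le\Gamma(\text{uniform})=1/3$. We have $g_2=g_{m+2}=\Gamma/2$, and $g_i=0$ for $3\le i\le m+1$. By (8), every point in the region of Corollary 1 satisfies
$$R_{m+1}+R_{m+2}\le C[1,m+1]+C[2,m+2]=\tfrac12\big[\Gamma(U_1)-\Gamma(U_{m+2})\big]\le\tfrac16.$$

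*Two-letter code.* Apply part (a) to two uses of the channel, with independent uniform inputs $X',X''$. Take $U_1,\dots,U_m$ constant, $U_{m+1}=V=X'+X''$, and $U_j=(X',X'')$ for $j\ge m+2$.

Two outputs of type $A$ reveal one bit of $V$ if their forms agree, and none otherwise. Outputs of types $A$ and $B$ reveal one bit if $B$ is not erased, which gives $2/3$ bit on average. Two outputs of type $B$ reveal two bits if neither is erased. This gives the following values.

| Output pair | $I(V;\cdot)$ | $I(X',X'';\cdot)$ |
|---|---|---|
| $A'A''$ | $12/36$ | $2$ |
| $D'D''$ | $23/36$ | $7/3$ |
| $B'B''$ | $32/36$ | $8/3$ |

Set all rates to zero except, per pair of channel uses,
$$\begin{aligned}
R_{m+1}&=I(V;D'D'')-I(V;A'A'')=\tfrac{11}{36},\\
R_{m+2}&=I(X',X'';B'B''|V)-I(X',X'';D'D''|V)=\tfrac3{36}.
\end{aligned}$$
These are the summands of (7) with $(a,j)=(1,m+1)$ and $(a,j)=(2,m+2)$. All summands of (7) are nonnegative and nonincreasing in $a$, so (6) holds. The sum rate per channel use is $7/36>1/6$. ∎
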